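\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\half}{\frac12}
\newcommand{\R}{\mathbb R}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bD}{\mathbf D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title[Sharp approximation of fractional rough paths]{Sharp approximation of rough paths\\ of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact rate at which the approximation of Millet and Sanz-Sol\'e converges to the enhanced fractional Brownian motion, in every modulus distance and for every Hurst parameter $H\in]\frac14,1[$. For $H\neq\half$ we also find the limit law of the error, for all iterated integrals and for differential equations. For $H\le\half$ the same results hold for linear interpolation, and no method using $N$ adaptively chosen linear observations has a better rate. In particular, for $H\in]\frac14,\half[$ the minimal error for a non-commutative equation is of exact order $N^{\half-2H}$.
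\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a fractional Brownian motion in $\R^d$, $d\ge2$, with Hurst parameter $H$. We write it in terms of a standard Brownian motion $B$ as $W_t=\int K(t,u)\,dB_u$. Here $K(t,u)=0$ unless $0<u<t$, in which case
\begin{align}
K(t,u)&=c_H(t-u)^{H-\half}+u^{H-\half}F_1(t/u),\label{K}\\
F_1(z)&=c_H\Big(\half-H\Big)\int_0^{z-1}v^{H-\frac32}\big(1-(v+1)^{H-\half}\big)\,dv.\nonumber
\end{align}
For $H>\frac14$, the iterated integrals of the dyadic linear interpolations of $W$ converge, almost surely and in every $L^q(\Omega)$, to a geometric rough path $\bW_{s,t}=(1,W^{(1)}_{s,t},W^{(2)}_{s,t},\dots)$, the \emph{enhanced fractional Brownian motion} (see \cite{CQ} and \cite[Chapter 15]{FV}). For any $p>1/H$ we measure errors in the modulus distance
\[
\bar d_p(x,y)=\sup_{0\le s<t\le1}\ \sum_{i=1}^{[p]}\frac{|x^{(i)}_{s,t}-y^{(i)}_{s,t}|}{(t-s)^{i/p}}.
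\]
Let $B(m)$ be the linear interpolation of $B$ on the grid $2^{-m}\mathbb Z$. We study two approximations of $W$:
\begin{itemize}
\item[(V)] the Volterra scheme $W(m)_t=\int_0^tK(t,u)\dot B(m)_u\,du$;
\item[(L)] the linear interpolation $W(m)$ of $W$ on the same grid, which we consider only for $H\le\half$.
\end{itemize}
Both have continuous paths of bounded variation (see the Appendix), and $\bW(m)$ denotes the family of their iterated integrals.

Millet and Sanz-Sol\'e \cite[Theorem 2.1]{MS} introduced (V) and proved that its first two levels converge in the modulus distance. The martingale argument of Friz and Victoir \cite{FV1} gives convergence at all levels, without a rate. For (L) and $H\in]\frac14,\half]$, Friz and Riedel \cite{FR} obtained every rate strictly below $2H-\half$, at all levels and for differential equations; $L^q$ bounds for the latter are in \cite{BFRS}. The recent paper of Huber \cite{Hu} gives the exact order for signatures of linear interpolations when $H>\half$, and retains the loss in the exponent when $H\le\half$.

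Sharper results are known at the second level, or for $H>\frac13$. The L\'evy area is treated in \cite{NTU}. For $H>\frac13$, see \cite{DNT} for an upper bound in the modulus distance with a logarithmic factor, \cite{Na} for the exact Wong--Zakai rate, and \cite{LT,AN} for limit laws of Euler and Milstein type schemes. Lower bounds for arbitrary approximations of the L\'evy area are given in \cite{CC,Di} for Brownian motion, and in \cite{NS} for equidistant observations when $H>\half$.

The aim of this paper is to obtain exact results on the whole range $H>\frac14$. They are governed by the exponent
\[
\gamma=\Big(2H-\half\Big)\wedge(1-H).
\]
Note that $\gamma\le H$, with equality only for $H=\half$. We show that $\bar d_p(\bW(m),\bW)$ is of exact order $\sqrt m\,2^{-m(H-1/p)}+2^{-m\gamma}$. We then identify the limit in law of $2^{m\gamma}(\bW-\bW(m))$, and of the corresponding error for differential equations. Finally, for $H\le\half$, we prove that no method based on linear observations has a better rate.

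The upper bounds rest on an estimate for integrals of small independent integrands (Lemma \ref{lint}) and on a decoupling argument at the third level. Higher levels follow by Lyons' extension argument, as in \cite{FR}. The lower bounds use disjoint bump functions, a standard device in complexity theory, together with the Poincar\'e inequality applied to the Hessian of the quantity to be approximated. Estimates on the kernel and two deterministic lemmas are deferred to the Appendix.

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $c,C$ for positive constants that do not depend on the discretization or on the time variables. The relation $a\asymp b$ means $ca\le b\le Ca$. For $I=[s,t]$ we put $x_I=x_{s,t}$, which is $x_t-x_s$ if $x$ is a path. The coordinate of a tensor along a word $w$ is $x^w$, and $|\cdot|$ is the Euclidean norm. We extend $B$ to a two-sided Brownian motion. Iterated integrals of order $n$ belong to the sum of the Wiener chaoses of order at most $n$, where all $L^q$ norms are equivalent; we use this without comment.

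\section{Approximation results}

Set $h=2^{-m}$, $X=W(m)$, $\bX=\bW(m)$, $Z=W-X$ and $\bD=\bW-\bX$. Unless a scheme is specified, statements apply to both (V) and (L).

\begin{thm}\label{t1}
Let $H\in]\frac14,1[$, $p>1/H$, $q\in[1,\infty[$ and $n\ge2$. For $m\ge1$,
\begin{align}
\big\|\bar d_p(\bW(m),\bW)\big\|_q&\asymp\sqrt m\,2^{-m(H-\frac1p)}+2^{-m\gamma},\label{rate}\\
\sum_{i=1}^n\big\|W^{(i)}_{0,1}-W(m)^{(i)}_{0,1}\big\|_q&\asymp2^{-m\gamma}.\label{rate2}
\end{align}
If $H\le\frac14$, then for the scheme {\rm(V)} no subsequence of $(W(m)^{12}_{0,1})_m$ is tight.
\end{thm}

To describe the limit of the error, let $(\tilde B^{ij})_{i<j}$ be independent real Brownian motions and let $\xi$ be a standard Gaussian vector in $\R^d$, all independent of $B$. For $\sigma>0$, put
\[
\Gamma_t=\begin{cases}\sigma\sum_{i<j}\tilde B^{ij}_t\,(e_i\otimes e_j-e_j\otimes e_i),&H<\half,\\[2pt]
\sigma\,t^{2H-1}\xi,&H>\half.\end{cases}
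\]
Integrals against $\tilde B^{ij}$ are Wiener integrals, conditionally on $B$.

\begin{thm}\label{t2}
Let $H\in]\frac14,1[$, $H\ne\half$. There is $\sigma>0$, depending only on $H$ and on the scheme, such that $(B,2^{m\gamma}(\bW-\bW(m)))$ converges in law to $(B,\cE)$, where
\[
\cE_{s,t}=\int_s^t\bW_{s,u}\otimes d\Gamma_u\otimes\bW_{u,t}.
\]
The topology is that of uniform convergence on $\{0\le s\le t\le1\}$ at each level.
\end{thm}

Let $V_1,\dots,V_d$ be vector fields on $\R^e$, bounded together with all their derivatives. Let $Y$ solve $dY=\sum_iV_i(Y)\,d\bW^i$, $Y_0=y_0$, and denote the flow of this equation by $\Phi_{s,t}$. Let $Y(m)$ solve the ordinary equation driven by $W(m)$ and starting at $y_0$.

\begin{thm}\label{t3}
Let $H\in]\frac14,1[$, $H\ne\half$, and $q\in[1,\infty[$. Then
\[
\Big\|\sup_{t\le1}|Y_t-Y(m)_t|\Big\|_q\le C2^{-m\gamma}.
\]
Moreover, $(B,2^{m\gamma}(Y-Y(m)))$ converges in law, for the uniform topology, to $(B,U)$, where
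\[
U_t=\begin{cases}\sigma\sum_{i<j}\int_0^t\nabla\Phi_{u,t}(Y_u)\,[V_i,V_j](Y_u)\,d\tilde B^{ij}_u,&H<\half,\\[4pt]
\sigma\sum_i\xi^i\int_0^t\nabla\Phi_{u,t}(Y_u)\,V_i(Y_u)\,d(u^{2H-1}),&H>\half.\end{cases}
\]
\end{thm}

The value $H=\half$ must be left out of these two theorems, since the uniform norm of $B-B(m)$ is of order $\sqrt m\,2^{-m/2}$.

We say that a $\sigma$-field $\cG$ is \emph{generated by $N$ observations} if it is generated by the values of $N$ continuous linear functionals of $(B,W)\in C([0,1];\R^{2d})$, each of which may be chosen as a measurable function of the preceding values. Both schemes use $N=d2^m$ observations.

\begin{thm}\label{t4}
Let $H\in]\frac14,\half]$ and let $\cG$ be generated by $N$ observations. The following bounds hold with $c>0$ independent of $N$ and $\cG$.

{\rm(i)} For $p>1/H$ and any $\cG$-measurable rough path $\mathbf x$,
\[
E\,\bar d_p(\mathbf x,\bW)\ge c\big(\sqrt{\log N}\,N^{-(H-\frac1p)}+N^{\half-2H}\big).
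\]

{\rm(ii)} Assume that, with positive probability, $[V_i,V_j](Y_u)\neq0$ for some $i,j$ and some $u\in[0,1]$. Then
\[
\|Y_1-E(Y_1|\cG)\|_2\ge cN^{\half-2H}.
\]
\end{thm}

The assumption in (ii) holds as soon as $[V_i,V_j](y_0)\ne0$ for some $i,j$. For $H<\half$ it is also necessary: if it fails, then $U=0$, and Theorem \ref{t3} gives $\|Y_1-Y(m)_1\|_2=o(2^{-m\gamma})$.

\smallskip
We start the proofs with the first level.

\begin{prop}\label{p1}
{\rm(i)} If $H\le\half$, then $\|Z_{s,t}\|_2\le C(h\wedge|t-s|)^H$.

{\rm(ii)} If $H>\half$, there is a standard Gaussian vector $\xi_m$, independent of $B(m)$, such that $\|Z_t-\sigma h^{1-H}t^{2H-1}\xi_m\|_2\le Ch^H$, where
\[
\sigma^2=\frac{c_H^2}4\sum_{k\ge1}\Big[\int_{k-1}^ku^{1-2H}du-\Big(\int_{k-1}^ku^{\half-H}du\Big)^2\Big]\in\,]0,\infty[.
\]

{\rm(iii)} In both cases, $\|Z_{s,t}\|_2\le C|t-s|^{H-\gamma}(h\wedge|t-s|)^\gamma$.
\end{prop}

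\begin{proof}
For (L), which coincides with (V) when $H=\half$, assertion (i) is immediate. For (V), let $\pi$ be the operator that averages a function over each cell $](k-1)h,kh]$, $k\in\mathbb Z$, and let $\pi^\perp=\mathrm{Id}-\pi$. Then $Z_t=\int\pi^\perp K(t,\cdot)\,dB$. Since $\pi^\perp$ is an orthogonal projection, $\|Z_{s,t}\|_2\le C|t-s|^H$. If $H<\half$, Lemma \ref{lker}(1) gives $\|Z_t\|_2\le Ch^H$ for $t\ge h$, and (i) follows.

Assertion (ii) is Lemma \ref{lker}(2), with $\sigma h^{1-H}\xi_m=\frac{c_H}2\int\pi^\perp(u_+^{1/2-H})\,dB_u$. Finally, (iii) follows from the bounds above, because $\gamma\le H$ and, for $H>\half$, $t^{2H-1}-s^{2H-1}\le(t-s)^{2H-1}$.
\end{proof}

\noindent{\bf Remark.} For $H>\half$, Lemma 3.2(3) in the arXiv version of \cite{MS} states a bound of order $h^\lambda$ for every $\lambda<\frac1{2H+1}$. By (ii), one must also require $\lambda\le1-H$, because $K(t,\cdot)$ is singular at the origin. The convergence theorem of \cite{MS} is not affected.

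\smallskip
The main estimate extends (iii) to all levels with no loss in the exponent.

\begin{prop}\label{p2}
Let $H\in]\frac14,1[$, $n\ge1$ and $q\in[1,\infty[$. For $0\le s<t\le1$,
\begin{equation}\label{all}
\|D^{(n)}_{s,t}\|_q\le C|t-s|^{nH-\gamma}(h\wedge|t-s|)^\gamma.
\end{equation}
\end{prop}

We prepare its proof with three lemmas. In the first two, $A$ is the $j$-th component of $W$, or of its approximation by either scheme on any dyadic grid.

\begin{lemma}\label{lsum}
Let $J_1,\dots,J_n$ be consecutive intervals of length $\lambda$, and let $(a_k)$ be square integrable random variables, jointly independent of $B^j$. Then
\[
\Big\|\sum_ka_kA_{J_k}\Big\|_2\le C\lambda^Hn^{H\vee\half}\max_k\|a_k\|_2.
\]
\end{lemma}

\begin{proof}
We have $|E(W^j_{J_k}W^j_{J_l})|\le C\lambda^{2H}(1+|k-l|)^{2H-2}$, and for $H=\half$ these covariances vanish when $k\ne l$. This proves the claim for $A=W^j$. For every $H\in]0,\half]$ it also gives
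\begin{equation}\label{bessel}
\Big\|\sum_ka_kW^j_{J_k}\Big\|_2^2\le C\lambda^{2H}\sum_k\|a_k\|_2^2.
\end{equation}
For (V), condition on $(a_k)$ and use that $\pi$ is a contraction.

Consider (L), with cells $\Delta_r$ of length $h$. We have $\sum_ka_kA_{J_k}=\sum_rb_rW^j_{\Delta_r}$, where $b_r=h^{-1}\sum_ka_k|J_k\cap\Delta_r|$. By Jensen's inequality, $\sum_r\|b_r\|_2^2\le\lambda h^{-1}\sum_k\|a_k\|_2^2$. If $\lambda\le h$, then $h^{2H-1}\lambda\le\lambda^{2H}$, and we conclude by \eqref{bessel}.

If $\lambda>h$, observe that $Z_t$ is a combination, with bounded coefficients, of two increments of $W$ inside the cell containing $t$. Hence $|E(Z^j_sZ^j_t)|\le Ch^{2H}(1+|t-s|/h)^{2H-2}$, and for $H=\half$ this covariance vanishes when $|t-s|>h$. The endpoints of the $J_k$ are more than $h$ apart, so \eqref{bessel} holds for $Z^j$, and therefore for $A=W^j-Z^j$.
\end{proof}

\begin{lemma}\label{lint}
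Let $I_1,\dots,I_n$ be consecutive intervals of length $\ell$, and put $T=n\ell$. Let $f^k$ be continuous processes on $I_k$, jointly independent of $B^j$, with
\[
\|f^k_u-f^k_v\|_2\le L|u-v|^H,\qquad\|f^k_u\|_2\le S.
\]
For $\ell/\lambda\in\mathbb N$, let $\cI_\lambda$ be the left-point Riemann sum with step $\lambda$ for $\cI=\sum_k\int_{I_k}f^k\,dA$.

{\rm(i)} If $H\in]\frac14,\half]$, then $\cI=\lim_{\lambda\to0}\cI_\lambda$ exists in $L^2(\Omega)$, and
\begin{equation}\label{riem}
\|\cI-\cI_\lambda\|_2\le CL\lambda^\gamma\sqrt T.
\end{equation}
If $S\le L(h\wedge\ell)^H$, then $\|\cI\|_2\le CL(h\wedge\ell)^\gamma\sqrt T$.

{\rm(ii)} If $H>\half$ and the integrals exist as Young integrals, then $\|\cI\|_2\le CST^H$.
\end{lemma}

\begin{proof}
Lemma \ref{lsum} gives $\|\cI_\lambda\|_2\le CS\lambda^H(T/\lambda)^{H\vee\half}$, and (ii) follows by Fatou's lemma.

Let $H\le\half$. The difference $\cI_{\lambda/2}-\cI_\lambda$ is a sum of increments of $A$ over intervals of length $\lambda/2$, with coefficients of norm at most $L\lambda^H$. Its norm is thus at most $CL\lambda^{2H}(T/\lambda)^{1/2}=CL\lambda^\gamma\sqrt T$. Summing over $\lambda,\lambda/2,\dots$ proves \eqref{riem} when $A$ has bounded variation.

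In particular, \eqref{riem} holds uniformly for the linear interpolations of $W^j$. For fixed $\lambda$, their Riemann sums converge to that of $W^j$. Hence their integrals converge in $L^2(\Omega)$, and the limit satisfies \eqref{riem}. For the last claim of (i), choose $\lambda$ between $\half(h\wedge\ell)$ and $h\wedge\ell$.
\end{proof}

In this limiting argument the integrands may vary too, provided that they converge pointwise in $L^2(\Omega)$ and have a common constant $L$. The identities used below, which are elementary for paths of bounded variation, therefore hold for $\bW$ with the integrals of Lemma \ref{lint}.

\begin{lemma}\label{l3}
Let $H\in]\frac14,\half]$ and let $I_1,\dots,I_n$ be consecutive intervals of length $\ell$. Then
\begin{equation}\label{lev3}
\Big\|\sum_kD^{(3)}_{I_k}\Big\|_2\le C\ell^H(h\wedge\ell)^\gamma\sqrt{n\ell}+Cn\ell^{2H}(h\wedge\ell)^H.
\end{equation}
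\end{lemma}

\begin{proof}
Since $D^{iii}_I=\frac16\big((W^i_I)^3-(X^i_I)^3\big)$, the words $iii$ are covered by the second term. For every other word $w$ of length three, and $I=[s,t]$, one of the formulas
\begin{gather*}
x^{iji'}_I=\int_Ix^i_{s,u}x^{i'}_{u,t}\,dx^j_u,\\
x^{iij}_I=\half\int_I(x^i_{s,u})^2dx^j_u,\qquad x^{jii}_I=\half\int_I(x^i_{u,t})^2dx^j_u
\end{gather*}
applies with $j\notin\{i,i'\}$. Up to a constant factor, we thus have $x^w_I=\int_IP(x)Q(x)\,dx^j$, where $P_u(x)$ and $Q_u(x)$ are increments, over $[s,u]$ or $[u,t]$, of components other than $j$. Accordingly, $D^w_I$ is a multiple of
\[
\int_I\big(P(Z)Q(W)+P(X)Q(Z)\big)\,dX^j+\int_IP(W)Q(W)\,dZ^j.
\]
By Proposition \ref{p1}(i), the first integrand satisfies the assumptions of Lemma \ref{lint} with
\begin{equation}\label{LS}
L=C\ell^H,\qquad S=L(h\wedge\ell)^H.
\end{equation}
The sum of the first integrals over the $I_k$ is therefore bounded by the first term of \eqref{lev3}.

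For the second integral, write $P=P(W)$ and $Q=Q(W)$. Suppose first that they come from different components. Then
\[
\int_IPQ\,dZ^j=P_tQ_tZ^j_{s,t}-\int_IZ^j_{s,u}Q_u\,dP_u-\int_IZ^j_{s,u}P_u\,dQ_u.
\]
The boundary term has norm at most $C\ell^{2H}(h\wedge\ell)^H$. Each integrand on the right is independent of the component against which it is integrated, and satisfies \eqref{LS}. So Lemma \ref{lint} applies again.

Suppose now that $P$ and $Q$ both come from $W^i$. The function $u\mapsto E(P_uQ_u)$ is a fixed linear combination of $\ell^{2H}$, $(u-s)^{2H}$ and $(t-u)^{2H}$. Its supremum and its total variation are at most $C\ell^{2H}$. Integration by parts gives
\[
\Big\|\int_IE(PQ)\,dZ^j\Big\|_2\le C\ell^{2H}(h\wedge\ell)^H.
\]
Let $\tilde Q$ be defined like $Q$ from an independent copy of $B^i$, which we regard as an additional component. Then
\[
\Big\|\sum_k\int_{I_k}\big(PQ-E(PQ)\big)\,dZ^j\Big\|_2\le\sqrt2\,\Big\|\sum_k\int_{I_k}P\tilde Q\,dZ^j\Big\|_2.
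\]
Indeed, given $B^j$, a Riemann sum on the left is a double Wiener integral with respect to $B^i$. The $L^2$ norm of its unsymmetrized kernel equals the conditional $L^2$ norm of the corresponding sum on the right. We are now back in the previous case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
The case $n=1$ is Proposition \ref{p1}(iii). For $n=2$, we have $D^{ii}_{s,t}=\half Z^i_{s,t}(W^i_{s,t}+X^i_{s,t})$ and, for $i\ne j$,
\begin{equation}\label{lev2}
D^{ij}_{s,t}=\int_s^tZ^i_{s,u}\,dW^j_u+\int_s^tZ^j_{u,t}\,dX^i_u.
\end{equation}
If $H\le\half$, then $2H-\gamma=\half$, and Lemma \ref{lint}(i) gives \eqref{all}. If $H>\half$, it follows from Lemma \ref{lint}(ii), which yields
\begin{equation}\label{lev2y}
\|D^{(2)}_{s,t}\|_2\le C|t-s|^H\sup_{s\le u\le v\le t}\|Z_{u,v}\|_2.
\end{equation}
For $n=3$ and $H\le\half$, apply Lemma \ref{l3} to a single interval.

In all the remaining cases $nH-\gamma>1$, and we argue by induction on $n$. Chen's identity gives
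\begin{equation}\label{chen}
\bD_{u,v}=\bD_{u,r}\otimes\bW_{r,v}+\bX_{u,r}\otimes\bD_{r,v},\qquad u\le r\le v.
\end{equation}
By scaling, $\|W^{(i)}_{u,v}\|_q\le C|v-u|^{iH}$. By the induction hypothesis, the same holds for $X^{(i)}$ when $i<n$. Hence, for $[u,v]\subset[s,t]$,
\[
\|D^{(n)}_{u,v}-D^{(n)}_{u,r}-D^{(n)}_{r,v}\|_q\le C|v-u|^{nH-\gamma}(h\wedge|t-s|)^\gamma.
\]
Bisect $[s,t]$ repeatedly. The sum of $D^{(n)}$ over the intervals of the $k$-th generation tends to zero almost surely, because $nH>1$ and $X$ is continuous and of bounded variation. The errors made at successive generations are bounded by a geometric series of ratio $2^{1-(nH-\gamma)}<1$. Summing it gives \eqref{all}.
\end{proof}

We next turn to lower bounds.

\begin{prop}\label{p3}
Let $\cG$ be generated by $N$ observations and let $\mathbf x$ be $\cG$-measurable. For $H\in]\frac14,1[$ and $p>1/H$,
\begin{equation}\label{low1}
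E\,\bar d_p(\mathbf x,\bW)\ge c\sqrt{\log N}\,N^{-(H-\frac1p)}.
\end{equation}
For $H\in]\frac14,\half]$,
\begin{equation}\label{low2}
E|W^{12}_{0,1}-x^{12}_{0,1}|\ge cN^{\half-2H}.
\end{equation}
\end{prop}

The proof uses the following construction. Choose $\varphi,\psi\in C_c^\infty(]0,1[)$ with $\varphi(\half)=\psi(\half)=1$ and $\int\varphi\,d\psi=1$. Fix $i\ne j$ and an integer $M$. Put $\lambda=1/M$ and $\varphi_k(t)=\lambda^H\varphi(Mt-k+1)$, and define $\psi_k$ likewise. For $\theta=(a_k,b_k)_{k\le M}\in\R^{2M}$, set
\[
\iota\theta=\sum_k(a_k\varphi_ke_i+b_k\psi_ke_j).
\]
Let $\cH$ be the Cameron--Martin space of $W$. Then
\begin{equation}\label{riesz}
\|\iota\theta\|_\cH\le C|\theta|\quad(0<H<1),\qquad\|\iota\theta\|_\cH\ge c|\theta|\quad(0<H\le\tfrac12).
\end{equation}
To see this, let $f=\sum a_k\varphi_k$. The spectral representation of $W$ and H\"older's inequality give
\[
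\|f\|_\cH^2\le C\int|y|^{2H+1}|\hat f(y)|^2dy\le C\|f\|_{L^2}^{\frac32-H}\|f''\|_{L^2}^{H+\half}\le C|a|^2.
\]
Conversely, let $J_k$ be the left half of $[(k-1)\lambda,k\lambda]$, so that $f_{J_k}=\lambda^Ha_k$. By \eqref{bessel},
\[
\lambda^H|a|^2=\sum_ka_kf_{J_k}\le\|f\|_\cH\Big\|\sum_ka_kW^i_{J_k}\Big\|_2\le C\lambda^H|a|\,\|f\|_\cH.
\]
The same applies to the $\psi_k$.

Given $\cG$, the process $W$ is Gaussian, and its Cameron--Martin space is a closed subspace $\cH_0\subset\cH$ of codimension at most $N$. This standard fact follows by conditioning on one observation at a time (see \cite[Chapter 6]{TWW}). Let $\mathcal U$ be a subspace of $\iota^{-1}(\cH_0)$. Under the conditional law we can write
\begin{equation}\label{split}
W=W'+\iota\Theta z,
\end{equation}
where $z$ is a standard Gaussian vector independent of $W'$, and $\Theta$ is a linear bijection onto $\mathcal U$ such that $\iota\Theta$ is an isometry. Let $\Pi$ be the orthogonal projection of $\R^{2M}$ onto $\mathcal U$. By \eqref{riesz}, $\Theta\Theta^*\ge c\Pi$. If $H\le\half$, we also have $\Theta\Theta^*\le C\Pi$.

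The set of paths whose lifted dyadic interpolations converge in $p$-variation has full measure and is invariant under smooth translations. On this set, the lift commutes with such translations \cite[Section 9.4]{FV}. Thus, if $F(W)$ is a coordinate of $\bW_{0,1}$ or of $Y_1$, the map $\theta\mapsto F(W+\iota\theta)$ is well defined and smooth. We denote its derivatives at $\theta=0$ by $\nabla^kF$.

\begin{lemma}\label{lhess}
Let $H\in]\frac14,\half]$, and assume that $F$ and $\nabla^kF$, $k\le3$, are square integrable. Write $\nabla^2F=\lambda^{2H}\Sigma+\Sigma'$, where $\Sigma$ is block diagonal with blocks $\Lambda_k\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, for some $\Lambda_k\in L^2(\Omega)$. Then
\[
E\Var(F|\cG)\ge c\lambda^{4H}E\Big(\sum_k\Lambda_k^2-N\max_k\Lambda_k^2\Big)-CE\big(|\Sigma'|^2+|\nabla^3F|^2\big).
\]
\end{lemma}

\begin{proof}
Take $\mathcal U=\iota^{-1}(\cH_0)$, condition on $\cG$ and $W'$, and put $g(z)=F(W'+\iota\Theta z)$. Projecting $g$ on the second chaos, and then applying the Gaussian Poincar\'e inequality to the entries of $\nabla^2g$, we obtain
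\[
\Var g\ge\tfrac12|E\nabla^2g|^2\ge\tfrac12E|\nabla^2g|^2-\tfrac12E|\nabla^3g|^2.
\]
The bounds on $\Theta$ give $|\nabla^2g|\ge c|\Pi\,\nabla^2F\,\Pi|$ and $|\nabla^3g|\le C|\nabla^3F|$. Moreover, $|\Pi\,\nabla^2F\,\Pi|^2\ge\half\lambda^{4H}|\Pi\Sigma\Pi|^2-|\Sigma'|^2$. Since $\mathrm{Id}-\Pi$ has rank at most $N$,
\begin{equation}\label{comp}
|\Pi\Sigma\Pi|^2\ge|\Sigma|^2-2N\|\Sigma\|_{\rm op}^2=2\sum_k\Lambda_k^2-2N\max_k\Lambda_k^2.
\end{equation}
It remains to take expectations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
Take $(i,j)=(1,2)$ and $M=2N$. For $F=W^{12}_{0,1}$ we have $\nabla^2F=\lambda^{2H}\Sigma$ with all $\Lambda_k=1$. Given $\cG$ and $W'$, the variable $F-x^{12}_{0,1}$ is a polynomial of degree two in $z$. By \eqref{comp}, its variance is at least $c\lambda^{4H}N$. Its conditional $L^1$ and $L^2$ norms are comparable, and \eqref{low2} follows.

For \eqref{low1}, let $\mathcal U$ consist of the elements of $\iota^{-1}(\cH_0)$ with all $b_k=0$. This is a subspace of $\R^M$ of dimension at least $M/2$. Put $a=\Theta z$. By \eqref{split} and the symmetry of $z$,
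\[
E\big(\max_k|W^1_{J_k}-x^1_{J_k}|\ \big|\ \cG\big)\ge\lambda^HE\big(\max_k|a_k|\ \big|\ \cG\big).
\]
Since $\operatorname{tr}\Pi\ge M/2$, at least $M/4$ indices satisfy $\Pi_{kk}\ge\frac14$. Since $\sum_l\Pi_{kl}^2\le1$, each row has at most $64$ entries of modulus at least $\frac18$. We can therefore select at least $M/256$ of these indices so that $|\Pi_{kl}|<\frac18$ for any two of them. As $\Theta\Theta^*\ge c\Pi$, the selected $a_k$ and their differences have variances bounded below. Sudakov's inequality gives $E(\max_k|a_k|\,|\,\cG)\ge c\sqrt{\log M}$. Dividing by $|J_k|^{1/p}$ proves \eqref{low1}.
\end{proof}

The last ingredient is a central limit theorem for the L\'evy area.

\begin{prop}\label{p4}
Let $H\in]\frac14,\half[$. The limit $\sigma=\lim_mh^{-\gamma}\|D^{12}_{0,1}\|_2$ exists and is positive. The finite dimensional distributions, at dyadic times, of $(B_t,(h^{-\gamma}D^{ij}_{0,t})_{i<j})$ converge to those of $(B_t,(\sigma\tilde B^{ij}_t)_{i<j})$.
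\end{prop}

\begin{proof}
The kernel $K$ is homogeneous. We may therefore work on $[0,\infty[$ with $h=1$, and study $n^{-1/2}(B_{nt},D^{ij}_{0,nt})$ for $n=2^m$. The preceding estimates remain valid by scaling.

Call a sequence \emph{local} if it has the form $\int g(u-k)\,dB^i_u$, $k\ge0$, where $g\in L^2(\R)$ has compact support. Call it \emph{almost local} if it can be approximated arbitrarily well by local sequences in the seminorm $\limsup_k\|\cdot\|_2$. Put $\hat Z=Z-\zeta$, where $\zeta=F_1(\infty)\int\pi^\perp(u_+^{H-1/2})\,dB_u$ for (V), and $\zeta=0$ for (L).

For $x,y\in[0,1]$, the sequences $W^i_{k+x,k+y}$, $\hat Z^i_{k+x}$ and $X^i_{k+x,k+y}$ are almost local. Indeed, with the notation of Lemma \ref{lker}(1), we have in $L^2(\Omega)$
\[
W_{k+x,k+y}=\int(\kappa_y-\kappa_x)(u-k)\,dB_u+O(k^{H-1}).
\]
For (V), the same lemma gives $\hat Z_{k+x}=\int(\pi^\perp\kappa_x)(u-k)\,dB_u+O(k^{H-1/2})$. For (L), we have $\hat Z_{k+x}=W_{k,k+x}-xW_{k,k+1}$. The claim for $X$ follows by subtraction.

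Let $1/\lambda$ be an integer. By \eqref{lev2} and \eqref{riem}, for every integer $n$,
\begin{align*}
D^{ij}_{0,n}={}&\sum_{x\in\lambda\mathbb Z\cap[0,1[}\ \sum_{k<n}\big(\hat Z^i_{k+x}W^j_{k+x,k+x+\lambda}-\hat Z^j_{k+x}X^i_{k+x,k+x+\lambda}\big)\\
&+\zeta^iW^j_n+\hat Z^j_nX^i_n+O(\lambda^\gamma\sqrt n).
\end{align*}
The two boundary terms are $O(n^H)=o(\sqrt n)$.

Fix a small $\lambda$. We modify the double sum in two steps, each of which has an arbitrarily small cost in the seminorm $\limsup_nn^{-1/2}\|\cdot\|_2$. First, replace each of the finitely many sequences $(\hat Z^l_{k+x})_k$ by a nearby local sequence $(\chi_k)$. The cost is controlled by Lemma \ref{lsum}. Next, note that $\|\sum b_k\chi_k\|_2^2\le C_\chi\sum\|b_k\|_2^2$ whenever $(b_k)$ is independent of $B^l$, since $(\chi_k)$ is finitely dependent. With the $\chi$ fixed, we can therefore replace the increments of $W$ and $X$ by local sequences as well.

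Thus, for every $\eps>0$,
\[
\limsup_nn^{-1/2}\Big\|D^{ij}_{0,n}-\sum_{k<n}\eta^{ij}_k\Big\|_2\le\eps,
\]
where $\eta^{ij}$ is a finite sum of products of a local sequence in $B^i$ and a local sequence in $B^j$, with the same kernels for all $i<j$. The sequence $(B_{k,k+1},(\eta^{ij}_k)_{i<j})$ is centered, stationary and finitely dependent. Its distinct coordinates are uncorrelated at all lags, as one sees by changing the sign of one component of $B$. The central limit theorem for finitely dependent sequences gives the asserted convergence for its partial sums, with a constant $\sigma_\eps$ in place of $\sigma$.

Finally, $\limsup_n|n^{-1/2}\|D^{12}_{0,n}\|_2-\sigma_\eps|\le\eps$. Hence $\sigma$ exists and $\sigma_\eps\to\sigma$, and we conclude by letting $\eps\to0$. The positivity of $\sigma$ follows from \eqref{low2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If $G_1,\dots,G_M$ belong to the sum of the chaoses of order at most $i$, hypercontractivity with an exponent of order $\log M$ gives
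\begin{equation}\label{max}
\big\|\max_k|G_k|\big\|_q\le C(1+\log M)^{i/2}\max_k\|G_k\|_2.
\end{equation}
Let $0<\alpha<H$ and $\delta=H-\alpha$. Applying \eqref{max} to each generation of dyadic intervals $I$ and summing, we see that $\sup_I|I|^{-i\alpha}(|W^{(i)}_I|+|X^{(i)}_I|)$ has all its moments bounded uniformly in $m$.

Now put $\mu_i=\sup_I|I|^{-i\alpha}|D^{(i)}_I|$. If $|I|=2^{-r}$, then \eqref{all} reads
\[
|I|^{-i\alpha}\|D^{(i)}_I\|_2\le C2^{-ri\delta}\big(1\wedge2^{(r-m)\gamma}\big).
\]
When $i\delta>\gamma$, summing \eqref{max} over the generations gives $\|\mu_i\|_q\le C2^{-m\gamma}$. When $i\delta\le\gamma$, we apply \eqref{max} once to all the intervals with $r\le m$, and sum over the other generations. This gives
\[
\|\mu_i\|_q\le Cm^{i/2}2^{-mi\delta}+C\sum_{r>m}r^{i/2}2^{-ri\delta}\le C\sqrt m\,2^{-m\delta}.
\]
Lemma \ref{lchain}, with $\alpha=1/p$ and $\tau=0$, and H\"older's inequality now yield the upper bound in \eqref{rate}. The upper bound in \eqref{rate2} is \eqref{all}.

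The lower bounds follow from Proposition \ref{p3} with $N=d2^m$; note that $[p]\ge2$ when $H\le\half$. When $H>\half$, we replace \eqref{low2} by $\|Z_1\|_q\ge ch^{1-H}$. This holds for large $m$ by Proposition \ref{p1}(ii), and for the other $m$ because $K(1,\cdot)$ is not a step function.

Finally, let $H\le\frac14$, and let $\cH^1$ be the Cameron--Martin space of one component. By duality, \eqref{bessel} gives $\sum_k|f_{J_k}|^2\le C\lambda^{2H}\|f\|^2_{\cH^1}$ for consecutive intervals of length $\lambda$. Consequently, the dyadic Riemann sums of $\int_0^1f\,dg$ converge and define a bounded bilinear form $\cT$ on $\cH^1$.

Each component of $W(m)$ is a standard Gaussian vector in a finite dimensional subspace of $\cH^1$. These subspaces increase and have dense union, so $\|W(m)^{12}_{0,1}\|_2$ increases to the Hilbert--Schmidt norm of $\cT$. Now $\cT(\varphi_k,\psi_l)=M^{-2H}\delta_{kl}$. By \eqref{riesz}, the $M$-th singular value of $\cT$ is at least $cM^{-2H}$. Since $\sum M^{-4H}=\infty$, we get $\|W(m)^{12}_{0,1}\|_2\to\infty$. In the second chaos this excludes tightness, by the Paley--Zygmund inequality.
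\end{proof}

For $H\ne\half$ and $\gamma<\alpha<H$, we can apply \eqref{max} generation by generation and then use Lemma \ref{lchain} with $\tau=\gamma$. For each fixed $n$, this gives
\begin{equation}\label{star}
\|D_*\|_q\le Ch^\gamma,\qquad D_*:=\max_{i\le n}\ \sup_{s<t}\frac{|D^{(i)}_{s,t}|}{|t-s|^{i\alpha-\gamma}}.
\end{equation}
From now on, $R$ denotes random variables whose moments are all bounded independently of the discretization. For any $H>\frac14$ and $\alpha<H$, Lemma \ref{lchain} also gives $|W^{(i)}_{s,t}|+|X^{(i)}_{s,t}|\le R|t-s|^{i\alpha}$.

\begin{proof}[Proof of Theorem \ref{t2}]
By \eqref{chen} and \eqref{star}, each level of $h^{-\gamma}\bD$ is $(\alpha-\gamma)$-H\"older continuous in $(s,t)$, with constant $R$. The sequence is therefore tight. Let $(B,\cE')$ be a limit point in law. Since the law of $B$ is fixed, the convergence holds jointly with any measurable function of $B$, in particular with $\bW$. As $\bX\to\bW$, identity \eqref{chen} yields
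\begin{equation}\label{linchen}
\cE'_{s,t}=\cE'_{s,u}\otimes\bW_{u,t}+\bW_{s,u}\otimes\cE'_{u,t}.
\end{equation}

If $H>\half$, Proposition \ref{p1}(ii) shows that the first level of $\cE'$ consists of the increments of a process $\Gamma$ with the stated joint law with $B$. Here $\xi$ is independent of $B$ because $\xi_m$ is independent of $B(m)$ and $B(m)\to B$.

If $H<\half$, the first level of $\cE'$ vanishes by Proposition \ref{p1}(i), so the second level is additive. It is antisymmetric, because $D^{ij}+D^{ji}=Z^iW^j+X^iZ^j$. By Proposition \ref{p4}, it again consists of the increments of a process $\Gamma$ with the stated law.

Define $\cE$ from this $\Gamma$. It also satisfies \eqref{linchen}, and it agrees with $\cE'$ up to the level of $\Gamma$. Suppose that the two agree below some higher level $n$. By \eqref{linchen}, their difference at level $n$ is additive. For a partition of $[s,t]$ into intervals $I_k$ of length $\ell$, we thus have
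\[
\cE'^{(n)}_{s,t}-\cE^{(n)}_{s,t}=\sum_k\cE'^{(n)}_{I_k}-\sum_k\cE^{(n)}_{I_k}.
\]
The last sum is $O(\ell^H)$ in $L^2$. For $H<\half$ this follows from the conditional isometry, and for $H>\half$ from the bounded variation of $\Gamma$.

We bound the first sum by Fatou's lemma. If $nH-\gamma>1$, it is $O(\ell^{nH-\gamma-1})$ by \eqref{all}. If $n=3$ and $H<\half$, it is $O(\ell^H)$ by \eqref{lev3}, since $h^H=o(h^\gamma)$. If $n=2$ and $H>\half$, then \eqref{lev2y} and Proposition \ref{p1}(ii) give $\|\cE'^{(2)}_{u,v}\|_2\le C|v-u|^H(v^{2H-1}-u^{2H-1})$, and the sum is again $O(\ell^H)$. Letting $\ell\to0$, we conclude by induction that $\cE'=\cE$.
\end{proof}

For the last two theorems we need a result of Cass, Litterer and Lyons \cite{CLL}. For $H>\frac14$, there are $p_0>1/H$, $L>0$ and a random integer $\nu$ with all exponential moments finite, such that $[0,1]$ is the union of $\nu$ intervals on each of which the homogeneous $p_0$-variation norm of $\bW$ is at most $L$.

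Let $1/p_0<\alpha<H$. Then Lemma \ref{lflow} applies to $\bW$ on any interval $[u,v]$, with $C^\nu\le R$ and $\omega\le R|v-u|^\alpha$. Its case $k=0$ applies in the same way to $\bX$, for which the number of intervals is bounded by a polynomial in the H\"older norm. We regard the $V_i$ as differential operators, and put $V_w=V_{w_1}\cdots V_{w_n}$.

\begin{proof}[Proof of Theorem \ref{t3}]
Since $4H-\gamma>1$, we can choose $\alpha$ as above with $\alpha>\gamma$ and $4\alpha-\gamma>1$. Take $n=3$ in \eqref{star}. Write $\tilde Y=Y(m)$, fix $t$, and set $g_v=\Phi_{v,t}$. For $u\le v\le t$, define
\[
\Xi_{u,v}=\sum_{1\le|w|\le3}(V_wg_v)(\tilde Y_u)\,D^w_{u,v}.
\]
We have $g_u=g_v\circ\Phi_{u,v}$. Applying Lemma \ref{lflow} to $\bW$ and to $\bX$, we obtain
\begin{equation}\label{loc}
|g_u(\tilde Y_u)-g_v(\tilde Y_v)-\Xi_{u,v}|\le R|v-u|^{4\alpha}.
\end{equation}
For $u\le r\le v$, the same lemma gives the expansions
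\begin{align*}
(V_wg_r)(\tilde Y_u)&=\sum_{|b|\le3-|w|}W^b_{r,v}\,(V_{wb}g_v)(\tilde Y_u)+O\big(R|v-u|^{(4-|w|)\alpha}\big),\\
(V_wg_v)(\tilde Y_r)&=\sum_{|a|\le3-|w|}X^a_{u,r}\,(V_{aw}g_v)(\tilde Y_u)+O\big(R|v-u|^{(4-|w|)\alpha}\big).
\end{align*}
Multiply the first by $D^w_{u,r}$ and the second by $D^w_{r,v}$, and sum over $w$. By \eqref{chen}, the main terms add up to $\Xi_{u,v}$. Hence
\[
|\Xi_{u,v}-\Xi_{u,r}-\Xi_{r,v}|\le RD_*|v-u|^{4\alpha-\gamma}.
\]
Now bisect $[u,v]$ repeatedly, as in the sewing lemma. By \eqref{loc}, the sums of $\Xi$ over successive generations converge to $g_u(\tilde Y_u)-g_v(\tilde Y_v)$. Together with \eqref{star}, this improves \eqref{loc} to
\begin{equation}\label{sew}
|g_u(\tilde Y_u)-g_v(\tilde Y_v)-\Xi_{u,v}|\le Rh^\gamma|v-u|^{4\alpha-\gamma},
\end{equation}
with $R$ independent of $u$, $v$ and $t$.

Taking $(u,v)=(s,t)$ gives $|\Phi_{s,t}(\tilde Y_s)-\tilde Y_t|\le Rh^\gamma|t-s|^{\alpha-\gamma}$. For $s=0$, this is the first assertion of the theorem. By Lemma \ref{lflow}, the map $\Phi_{s,t}-\mathrm{id}$ has Lipschitz constant at most $R|t-s|^\alpha$. It follows that $|(Y-\tilde Y)_{s,t}|\le Rh^\gamma|t-s|^{\alpha-\gamma}$, which proves tightness.

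To identify the limit, divide $[0,t]$ into intervals $I_k=[t_{k-1},t_k]$ of length $\ell$. By \eqref{sew},
\[
h^{-\gamma}\Big\|Y_t-\tilde Y_t-\sum_k\Xi_{I_k}\Big\|_2\le C\ell^{4\alpha-\gamma-1}.
\]
Keep $\ell$ fixed. By Theorem \ref{t2}, $h^{-\gamma}\sum_k\Xi_{I_k}$ converges in law, jointly with $B$ and for finitely many values of $t$, to
\[
\sum_k\sum_{1\le|w|\le3}(V_w\Phi_{t_k,t})(Y_{t_{k-1}})\,\cE^w_{I_k}.
\]
The weights $(V_w\Phi_{v,t})(Y_u)$ are functions of $B$, continuous in $(u,v)$ and bounded by $R$. The words whose length is the level of $\Gamma$ give Riemann sums converging to $U_t$ as $\ell\to0$; for $H<\half$ we use here that $V_iV_j-V_jV_i=[V_i,V_j]$. Longer words contribute $O(\ell^H)$, as in the proof of Theorem \ref{t2}. This identifies the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Part (i) is Proposition \ref{p3}. For (ii), recall that $\nabla\Phi_{u,1}$ is invertible. We can therefore choose $i\ne j$ and a coordinate $F$ of $Y_1$ such that the same coordinate $\Lambda(u)$ of $\nabla\Phi_{u,1}(Y_u)[V_i,V_j](Y_u)$ satisfies $E\int_0^1\Lambda(u)^2du>0$. The process $\Lambda$ is continuous and bounded by $R$. We shall apply Lemma \ref{lhess} with $\Lambda_k=\Lambda(k\lambda)$.

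Let $\Psi_k(y,a,b)$ be the flow over the cell $I_k=[(k-1)\lambda,k\lambda]$ driven by $W+a\varphi_ke_i+b\psi_ke_j$. Regard $a$ and $b$ as constant state variables. Then $\Psi_k$ is the flow of an equation driven by the joint lift of $(W,\varphi_k,\psi_k)$, with the additional vector fields $aV_i$ and $bV_j$, which we cut off for large $a$ and $b$. On each subinterval, the $p_0$-variation norm of this lift is at most $C$ times the sum of $\lambda^H$ and the norm of $\bW$ (see \cite[Section 9.4]{FV}).

The increments of $\varphi_k$ and $\psi_k$ over $I_k$ vanish, and $\int\varphi_k\,d\psi_k=-\int\psi_k\,d\varphi_k=\lambda^{2H}$. Lemma \ref{lflow} with $n=2$ therefore gives, for $|a|,|b|\le1$,
\[
\Psi_k(y,a,b)=f_0(y)+af_1(y)+bf_2(y)+ab\,\lambda^{2H}[V_i,V_j](y)+f_3(y,a,b),
\]
where the $C^3_b$ norms of $f_1$ and $f_2$ are at most $R\lambda^{2\alpha}$, and that of $f_3$ is at most $R\lambda^{3\alpha}$.

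The variable $F(W+\iota\theta)$ is obtained by composing the maps $\Psi_k(\cdot,a_k,b_k)$. A derivative of order at most three involves the parameters of at most three cells. Between these cells, we group the remaining maps into flows $\Phi_{u,v}$, whose derivatives are bounded by $R$. The chain rule, applied to a composition of at most seven maps, then gives the following bounds.
\begin{itemize}
\item A derivative involving exactly $r$ distinct cells is $O(R\lambda^{2r\alpha})$.
\item The third derivatives within one cell are $O(R\lambda^{3\alpha})$, and so are $\partial_{a_k}^2F$ and $\partial_{b_k}^2F$.
\item $\partial_{a_k}\partial_{b_k}F=\lambda^{2H}\Lambda_k+O(R\lambda^{3\alpha})$, where we also use $|Y_{I_k}|\le R\lambda^\alpha$.
\end{itemize}
Counting the entries of each type, we find
\[
E\big(|\Sigma'|^2+|\nabla^3F|^2\big)\le C\big(\lambda^{6\alpha-1}+\lambda^{8\alpha-2}+\lambda^{12\alpha-3}\big).
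\]
Since $H>\frac14$, this is $o(\lambda^{4H-1})$ when $\alpha$ is close enough to $H$.

Take $M=\vartheta N$, where $\vartheta$ is a fixed integer so large that
\[
c_0:=E\int_0^1\Lambda(u)^2du-\vartheta^{-1}E\sup_u\Lambda(u)^2>0.
\]
Lemma \ref{lhess} gives $E\Var(F|\cG)\ge c\lambda^{4H-1}(c_0-o(1))$ as $N\to\infty$, uniformly in $\cG$. This proves (ii) for large $N$. The other values follow, since additional observations cannot increase the error.
\end{proof}

\section{Appendix}

Differentiating \eqref{K} gives, for $0<u<t$,
\begin{equation}\label{dK}
\partial_tK(t,u)=c_H\big(H-\tfrac12\big)(u/t)^{\half-H}(t-u)^{H-\frac32}.
\end{equation}
Hence the continuous function $t\mapsto\int_0^aK(t,u)\,du$, which is a multiple of $t^{H+1/2}$ on $[0,a]$, is monotone on $[a,\infty[$. The paths of (V) are linear combinations of such functions, so they have bounded variation.

The next lemma separates the singularities of $K$. Norms are those of $L^2(\R,du)$, and $u_+^a$ means $u^a1_{\{u>0\}}$. A comparison of $K$ with the Mandelbrot--Van Ness kernel at large times, related to the last bound in (1), can be found in \cite{Jo}.

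\begin{lemma}\label{lker}
{\rm(1)} Let $H<\half$ and $\kappa_t(u)=c_H(t-u)_+^{H-1/2}$. Then
\[
K(t,u)=\kappa_t(u)+F_1(\infty)\,u_+^{H-\half}+\rho_t(u),
\]
where $\|\pi^\perp\kappa_t\|+\|\pi^\perp u_+^{H-1/2}\|\le Ch^H$ and
\[
\|\pi^\perp\rho_t\|\le Ct^{H-\half}h^{\half},\qquad\|\rho_{t'}-\rho_t\|\le Ct^{H-1}(t'-t)\quad(t'>t>0).
\]

{\rm(2)} Let $H>\half$. Then $K(t,u)=\frac{c_H}2t^{2H-1}u_+^{1/2-H}+\rho_t(u)$, with $\|\pi^\perp\rho_t\|\le Ch^H$.
\end{lemma}

\begin{proof}
In both cases $\rho_t(u)=t^{H-1/2}\rho_1(u/t)$. On a cell $\Delta$, the integral $\int_\Delta|\pi^\perp f|^2$ is bounded both by $\int_\Delta f^2$ and by $h(\operatorname{osc}_\Delta f)^2$.

(1) For the two power functions, use the first bound on the cells within distance $h$ of the singularity, and the second bound elsewhere. The total is at most $Ch^{2H}(1+\sum_{k\ge1}k^{2H-3})$.

The estimate on $\pi^\perp\rho_t$ follows from the second bound, once we know that $\rho_1$ has bounded variation on $\R$. It is bounded and monotone on $]-\infty,0[$ and on $]1,\infty[$. On $]0,1[$ we have $\rho_1(u)=u^{H-1/2}(F_1(1/u)-F_1(\infty))$. On $[\half,1[$, this is a product of bounded monotone functions. On $]0,\half]$, we rewrite it as
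\[
-c_H(1-u)^{H-\half}+c_H\big(\tfrac12-H\big)u^{\half-H}\int_1^\infty(r-u)^{H-\frac32}r^{H-\half}\,dr,
\]
which is a sum of two bounded monotone functions.

Finally, for $u\neq 0$ the map $t\mapsto\rho_t(u)$ is continuous, and it is constant for $t<u$. For $t>u$, \eqref{dK} gives
\[
|\partial_t\rho_t(u)|=C(t-u)^{H-\frac32}\big(1-(u_+/t)^{\half-H}\big)\le C(t-u)^{H-\frac32}\Big(1\wedge\frac{t-u}t\Big).
\]
Thus $\|\partial_t\rho_t\|\le Ct^{H-1}$.

(2) Let $g(y)=(y-1)_+^{H-3/2}y^{H-1/2}-y^{2H-2}$ for $y>0$. This function is $O(y^{2H-3})$ at infinity and is integrable. From \eqref{K},
\[
\rho_1(u)=c_H\big(H-\tfrac12\big)u^{H-\half}\int_0^{1/u}g(y)\,dy,\qquad u>0,
\]
and $\rho_1=0$ on $]-\infty,0]$. Hence $\rho_t$ is continuous, and
\[
|\rho_t'(u)|\le C\big(|u|^{H-\frac32}+|t-u|^{H-\frac32}\big).
\]
Its oscillation on a cell at distance at least $kh$ from $\{0,t\}$ is at most $Ch^{H-1/2}(1+k)^{H-3/2}$. Since $2H-3<-1$, the claim follows.
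\end{proof}

The following standard chaining argument passes from dyadic intervals to arbitrary ones.

\begin{lemma}\label{lchain}
Let $x,y$ be continuous multiplicative functionals on $[0,1]$, and let $0\le\tau<\alpha$. Suppose that, for all dyadic intervals $I$ and all $1\le i\le n$,
\[
|x^{(i)}_I|+|y^{(i)}_I|\le L|I|^{i\alpha},\qquad|x^{(i)}_I-y^{(i)}_I|\le\eps|I|^{i\alpha-\tau}.
\]
Then the same bounds hold for all intervals, with $L$ and $\eps$ multiplied by $C(1+L)^{n-1}$.
\end{lemma}

\begin{proof}
By continuity, we may assume that $I$ has dyadic endpoints. It is then a finite union of consecutive dyadic intervals $I_k$, with at most two of each length. Thus $\sum_k|I_k|^a\le C_a|I|^a$ for every $a>0$. By Chen's identity, $x^{(i)}_I$ is the sum of the products $x^{(i_1)}_{I_{k_1}}\otimes\dots\otimes x^{(i_r)}_{I_{k_r}}$ over $k_1<\dots<k_r$ and positive $i_1,\dots,i_r$ with sum $i$. Summing over each $k_l$ separately gives the first bound. For the second, replace $x$ by $y$ in one factor at a time.
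\end{proof}

We end with a version of the Euler estimate that includes derivatives in the initial point. Put $[g]_r=\max_{1\le j\le r}\|\nabla^jg\|_\infty$.

\begin{lemma}\label{lflow}
Let $x$ be a geometric $p$-rough path on $[s,t]$ with homogeneous $p$-variation norm $\omega$. Suppose that $[s,t]$ is the union of $\nu$ intervals on each of which this norm is at most $L$. Let $\Phi$ be the flow map from $s$ to $t$ of $dy=\sum V_i(y)\,dx^i$, with $V_i\in C_b^\infty$. For $n,k\ge0$ there are $r$ and $C$, depending only on $n,k,p,L,V$, such that $[\Phi]_{k+1}\le C^\nu$ and, for smooth $g$,
\[
\Big\|g\circ\Phi-\sum_{|w|\le n}x^w_{s,t}V_wg\Big\|_{C^k_b}\le C^\nu[g]_r\,\omega^{n+1}.
\]
If $k=0$, the factor $C^\nu$ in the last bound can be replaced by $C\nu$.
\end{lemma}

\begin{proof}
We use two classical facts about drivers whose $p$-variation norm is bounded by a given constant. First, $\Phi-\mathrm{id}$ and each of its derivatives are bounded by a constant \cite[Theorem 10.14 and Proposition 11.11]{FV}. Second, the Euler expansion of the solution to order $n$ has error at most $C\omega^{n+1}$ \cite[Corollary 10.15]{FV}.

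Composing $\nu$ maps, we obtain $[\Phi]_{k+1}\le C^\nu$ and $\|\Phi-\mathrm{id}\|_\infty\le C\nu$. Since $|x^w_{s,t}|\le C\omega^{|w|}$, the case $\omega\ge1$ follows by estimating $g\circ\Phi-g$ and the other terms separately.

Let $\omega\le1$, and normalize $[g]_r=1$ with $r$ large. Denote by $G_n$ the function to be estimated. The Euler estimate, applied to the system extended by $dz=\sum(V_ig)(y)\,dx^i$, gives $\|G_{2n+1}\|_\infty\le C\omega^{2n+2}$. We also have $\|G_{2n+1}\|_{C_b^{2k}}\le C$. The Landau--Kolmogorov inequality yields $\|G_{2n+1}\|_{C^k_b}\le C\omega^{n+1}$. The terms of $G_n-G_{2n+1}$ satisfy the same bound.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} S. Aida, N. Naganuma: An interpolation of discrete rough differential equations and its applications to analysis of error distributions. arXiv:2302.03912.
\bibitem{BFRS} C. Bayer, P. Friz, S. Riedel, J. Schoenmakers: From rough path estimates to multilevel Monte Carlo. {\it SIAM J. Numer. Anal.} 54 (2016); arXiv:1305.5779.
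\bibitem{CLL} T. Cass, C. Litterer, T. Lyons: Integrability and tail estimates for Gaussian rough differential equations. {\it Ann. Probab.} 41, 3026--3050 (2013).
\bibitem{CC} J.M.C. Clark, R.J. Cameron: The maximum rate of convergence of discrete approximations for stochastic differential equations. {\it Lecture Notes in Control and Inform. Sci.} 25, 162--171. Springer, 1980.
\bibitem{CQ} L. Coutin, Z. Qian: Stochastic analysis, rough path analysis and fractional Brownian motions. {\it Probab. Theory Relat. Fields} 122, 108--140 (2002).
\bibitem{DNT} A. Deya, A. Neuenkirch, S. Tindel: A Milstein-type scheme without L\'evy area terms for SDEs driven by fractional Brownian motion. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 48 (2012); arXiv:1001.3344.
\bibitem{Di} A.S. Dickinson: Optimal approximation of the second iterated integral of Brownian motion. {\it Stoch. Anal. Appl.} 25 (2007).
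\bibitem{FR} P. Friz, S. Riedel: Convergence rates for the full Gaussian rough paths. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 50, 154--194 (2014).
\bibitem{FV1} P. Friz, N. Victoir: Differential equations driven by Gaussian signals. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 46, 369--413 (2010).
\bibitem{FV} P. Friz, N. Victoir: Multidimensional Stochastic Processes as Rough Paths. Cambridge University Press, 2010.
\bibitem{Hu} F. Huber: Weak and strong discretization errors for signatures of Gaussian processes. arXiv:2611.08588.
\bibitem{Jo} C. Jost: On the connection between Molchan--Golosov and Mandelbrot--Van Ness representations of fractional Brownian motion. arXiv:math/0602356.
\bibitem{LT} Y. Liu, S. Tindel: First-order Euler scheme for SDEs driven by fractional Brownian motions: the rough case. {\it Ann. Appl. Probab.} 29 (2019); arXiv:1703.03625.
\bibitem{MS} A. Millet, M. Sanz-Sol\'e: Approximation of rough paths of fractional Brownian motion. arXiv:math/0509353.
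\bibitem{Na} N. Naganuma: Exact convergence rate of the Wong--Zakai approximation to RDEs driven by Gaussian rough paths. {\it Stochastics} 88 (2016).
\bibitem{NS} A. Neuenkirch, T. Shalaiko: The maximum rate of convergence for the approximation of the fractional L\'evy area at a single point. {\it J. Complexity} 33 (2016).
\bibitem{NTU} A. Neuenkirch, S. Tindel, J. Unterberger: Discretizing the fractional L\'evy area. {\it Stochastic Process. Appl.} 120 (2010); arXiv:0902.0497.
\bibitem{TWW} J.F. Traub, G.W. Wasilkowski, H. Wo\'zniakowski: Information-Based Complexity. Academic Press, 1988.
\end{thebibliography}
\end{document}
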